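\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{algorithm}{Algorithm}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\G}{\mathsf{G}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\oP}{\mathrm{o}_{\mathsf{P}}}
\newcommand{\OP}{\mathrm{O}_{\mathsf{P}}}
\newcommand{\Ob}{\mathrm{O}}
\newcommand{\ob}{\mathrm{o}}

\title{The Forward Search with an unknown number of outliers:\\ an oracle inequality and its optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

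\begin{document}
\maketitle

\begin{abstract}
The Forward Search fits a model to growing subsets of the data and uses the forward residuals to decide how many observations are outliers. Its asymptotic distribution theory has so far assumed that there are none. We analyse the search for multivariate regression with normal errors when an unknown number of observations, up to nearly half the sample, are arbitrary. For a stopping rule based on the forward residuals alone, we bound the error in the estimated number of outliers and the distance from the final estimator to least squares on the good observations. The bound holds for all configurations of outliers. In the location model it is minimax optimal up to logarithmic terms. The search can match least squares on the good observations to first order even when a fixed fraction of the sample are outliers lying inside the range of the good errors. The proof uses an identity linking the forward plot to the number of outliers in the current subset, and an inequality which limits how far these outliers can mask each other.
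\end{abstract}

\section{Introduction}

\subsection{The Forward Search and the number of outliers}

The Forward Search of Hadi \cite{Hadi}, Hadi and Simonoff \cite{HS} and Atkinson and Riani \cite{AR} fits a model to subsets of increasing size. Given the least squares fit to $m$ observations, it ranks all $n$ observations by their distance from that fit and refits on the closest $m+1$. The distance of the observation ranked $m+1$ is the forward residual. The user plots the forward residuals against $m$ and stops when the plot indicates that outliers are entering. Since the data choose the amount of trimming, one hopes for an estimator that is as resistant as one that discards half the sample, and as precise as least squares on the good observations.

Johansen and Nielsen \cite{JNa} found the asymptotic distribution of the forward plots for a regression without outliers. They left open the analysis with outliers, symmetric or not, as well as the multivariate case. The difficulty with outliers is a feedback. Those that enter the subset move the fit and inflate the scale. This makes the next outliers look less remote, and the effect may accumulate over a number of steps proportional to $n$.

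\subsection{Purpose of paper and results}

This paper treats both problems for normal errors. There are $h$ good observations from a multivariate regression whose regressors may be stationary or trending. The number $h$ is unknown and exceeds half the sample. The other observations are arbitrary, and may be chosen after the good ones have been seen. The benchmark, or oracle, is least squares on the good observations.

We turn each forward residual into an interval estimate of $h$, and stop when the intervals no longer have a common point. Let $\hat h$ be the resulting estimate. Let $p(c)$ be the probability that a good error has squared standardised length above $c$. Let $D(c)$ be a weighted count of the outliers that are within that distance of the model, or have large leverage relative to their error. The main result is that, with high probability and simultaneously for all outliers,
\[
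n\times(\text{distance to the oracle})+|\hat h-h|\le C\inf_{c\ge c_0}\bigl[D(c)+\lambda c^3\{np(c)\}^{1/2}+\log^6n\bigr].
\]
Here $\lambda$ is the width factor of the intervals, a large constant or a slowly increasing sequence. The search thus finds the best cut-off $c$ by itself. Outliers not counted in $D(c)$ cost only the sampling noise of the good tail, however many they are.

When $\lambda$ increases slowly, the search agrees with the oracle to first order if $D(c)=\oP(n^{1/2})$ for each fixed $c$, under a further condition on leverage in the regression case. It recovers the good observations exactly if the outliers are just beyond their range, and it returns least squares if there are no outliers. It stays bounded whatever the outliers are. A lower bound shows that no estimator can avoid either of the terms $D(c)$ and $\{np(c)\}^{1/2}$. Finally, the forward plot of the estimates of $h$ converges to a time-changed Brownian motion.

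\subsection{History and background}

Cerioli, Farcomeni and Riani \cite{CFR} proved that the multivariate Forward Search estimators are consistent at the normal model and found their breakdown point. Johansen and Nielsen \cite{JNb} calibrated, for clean samples, the rule that stops when the forward residual first exceeds a band. Riani, Atkinson and Cerioli \cite{RAC} proposed to find the number of outliers by comparing the forward plot with envelopes for a range of sample sizes, and assessed this by simulation. Our rule is a two-sided version of their idea. Li and Jin \cite{LJ} select a subset size from a peak in a related plot, and study the selected proportion for clean samples and for a small point mass contamination.

The closest results on oracle inference concern the least trimmed squares (LTS) estimator of Rousseeuw \cite{R}. Berenguer-Rico, Johansen and Nielsen \cite{BJN} introduced a model in which the outliers lie outside the range of the good errors, and discussed consistent estimation of $h$. Berenguer-Rico and Nielsen \cite{BNa,BNb} proved that LTS has the asymptotic properties of the oracle in regression versions of this model. They allow error distributions and forms of dynamic contamination that are not covered here, but they use the true $h$. For normal errors their outliers are at least about $(2\log n)^{1/2}$ standard deviations away. We need neither $h$ nor this separation. Example \ref{ex:others} gives a case where the Forward Search matches the oracle while LTS with the true $h$ is not $n^{1/2}$-consistent.

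Gervini and Yohai \cite{GY} combined maximal breakdown point with full efficiency in clean samples. Hammouda, Ndaoud and Seghouane \cite{HNS} gave deviation bounds for a redescending M-estimator, tuned to the number of outliers, that improve when the outliers are large. Dalalyan and Minasyan \cite{DM} adapted to an unknown contamination rate by the method of Lepski \cite{L}, at the price of efficiency.

Several ingredients are borrowed. Estimating the number of null observations from a truncated normal fit is used by Efron \cite{E}, with a preselected window. Intersecting confidence intervals is the form of Lepski's method due to Goldenshluger and Nemirovski \cite{GN}. The determinant inequality for one step is that of Rousseeuw and Van Driessen \cite{RVD}. Weighted and marked empirical processes, and the view of one step as a contraction, come from \cite{JNa}. The new element is the control of the outliers in the subset, in Theorems \ref{t:identity} and \ref{t:mass}.

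Section \ref{s:model} defines the model and the procedure, and Section \ref{s:main} has the main results. The auxiliary results are stated in Section \ref{s:emp} for the good observations and in Section \ref{s:path} for the outliers. All proofs are in the appendices.

\section{Model and Forward Search algorithm}\label{s:model}

\subsection{Model}

The data are $(y_i,x_i)\in\mathbb R^d\times\mathbb R^k$, $i=1,\dots,n$, with $d,k$ fixed. The indices are split into an unknown non-random set $\cG$ of $h$ good observations and a set $\cO$ of outliers. Label the good observations $1,\dots,h$. They satisfy
\begin{equation}\label{model}
y_i=\beta'x_i+\varepsilon_i,\qquad i\in\cG.
\end{equation}
For some filtration $\mathcal F_i$, the regressor $x_i$ is $\mathcal F_{i-1}$-measurable, while $\varepsilon_i$ is $\mathcal F_i$-measurable, independent of $\mathcal F_{i-1}$ and $\mathsf N(0,\Omega)$ with $\Omega>0$. There is no model for the outliers. The case $d=1$ is multiple regression, and $x_i=1$ is the location--scatter model.

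For a set $S$ of indices let $\hat\beta(S)$ be the least squares estimator on $S$, and $\hat\Omega(S)$ the residual variance with divisor $|S|$. The \emph{oracle} is $\hat\beta(\cG),\hat\Omega(\cG)$. For vectors and matrices $|\cdot|$ is the Euclidean norm.

Let $\chi$ be $\chi^2_d$-distributed with distribution function $\G$, density $\g$ and tail $p=1-\G$. Define
\begin{equation}\label{functions}
\tau(u)=\frac{\E\chi1_{(\chi\le u)}}{d},\quad \varkappa(u)=\frac{\E\chi^21_{(\chi\le u)}}{d(d+2)},\quad
\varsigma(u)=\frac{\tau(u)}{\G(u)},\quad R(u)=\frac{u}{\varsigma(u)}.
\end{equation}
Let $\mu_u$ and $\sigma_u^2$ be the mean and variance of $\chi$ given $\chi\le u$, and put $u_*=\G^{-1}(1/4)$. The function $R$ increases strictly to infinity, see Lemma \ref{l:functions}.

\subsection{Forward Search algorithm}

\begin{algorithm}[Forward Search]\label{a:fs}
Let $m_0=\lceil n/2\rceil$ and let $S_{m_0}$ minimise $\det\hat\Omega(S)$ over sets of size $m_0$. For $m=m_0,\dots,n-1$:
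\begin{enumerate}
\item Compute $\xi_i=\{y_i-\hat\beta(S_m)'x_i\}'\hat\Omega(S_m)^{-1}\{y_i-\hat\beta(S_m)'x_i\}$ for $i=1,\dots,n$.
\item Let $t_m$ be the $(m+1)$st smallest $\xi_i$.
\item Let $S_{m+1}$ index the $m+1$ smallest $\xi_i$, with ties broken in any way.
\end{enumerate}
\end{algorithm}

The start is the LTS estimator when $d=1$, the minimum covariance determinant estimator when $x_i=1$, and in general the estimator of Agull\'o, Croux and Van Aelst \cite{ACV}. For $d=1$, $t_m$ is the square of the scaled forward residual in \cite{JNa}.

\subsection{Stopping rule}

Suppose that $S_m$ consisted of the good observations with $\varepsilon_i'\Omega^{-1}\varepsilon_i\le u$. Then $m\approx h\G(u)$, $\hat\Omega(S_m)\approx\varsigma(u)\Omega$ and $t_m\approx R(u)$. Solving for $u$ and $h$ suggests
\begin{equation}\label{hhat}
\hat u_m=R^{-1}[\max\{t_m,R(u_*)\}],\qquad \hat h_m=m/\G(\hat u_m).
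\end{equation}
The plot of $\hat h_m$ should be flat at $h$ until outliers enter. For a factor $1\le\lambda\le\log n$ define
\begin{equation}\label{band}
w(u)=u^2\{np(u)\}^{1/2}+\log^2n,\qquad I_m=[\hat h_m-\lambda w(\hat u_m),\ \hat h_m+\lambda w(\hat u_m)],
\end{equation}
and let $J_m=I_{m_0}\cap\dots\cap I_m$ and $\bar t=2\log n+d\log\log n$.

\begin{algorithm}[Stopping rule]\label{a:stop}
Step $m$ is accepted if $t_m\le\bar t$ and $J_m\neq\emptyset$.
\begin{enumerate}
\item Let $\hat m$ be the first $m$ that is not accepted, with $\hat m=n$ if all steps are accepted.
\item Put $\hat\beta=\hat\beta(S_{\hat m})$ and $\hat\Omega=\hat\Omega(S_{\hat m})/\varsigma(\hat u_{\hat m-1})$.
\item Let $\hat h$ be the point of $J_{\hat m-1}$ closest to $\hat m$, replaced by $n$ if it exceeds $n$.
\end{enumerate}
If $\hat m=m_0$, take $\hat\Omega=\hat\Omega(S_{m_0})$ and $\hat h=m_0$.
\end{algorithm}

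The procedure is regression and affine equivariant, and $m_0\le\hat h\le n$. The estimated number of outliers is $n-\hat h$. It can be well below $n-\hat m$, because the search may have to stop before the most extreme good observations are included.

\section{The main results}\label{s:main}

\subsection{Assumptions}

For a non-random invertible normalisation matrix $N$ define, for good observations and outliers alike,
\[
z_i=n^{1/2}N'x_i,\qquad e_i=\Omega^{-1/2}(y_i-\beta'x_i),\qquad r_i=1+|z_i|^2+|e_i|^2.
\]
The following assumption involves the good observations only.

\begin{assumption}\label{as}
Model \eqref{model} holds with $h\ge(1/2+\eta)n$ for some $\eta>0$. For every $\alpha>0$ there is a $K$ such that, for large $n$ and with probability at least $1-\alpha$,
\begin{enumerate}
\item[(i)] $\sum_{i\in\cG}\exp(|z_i|^2/K)\le Kn$;
\item[(ii)] $\sum_{i\in S}z_iz_i'\ge(n/K)I$ for all $S\subset\cG$ with $|S|\ge\eta n$.
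\end{enumerate}
\end{assumption}

\begin{example}
\emph{Regressors.} By compactness of the unit sphere, (ii) holds if the empirical distribution of $z_1,\dots,z_h$ converges in distribution to a possibly random law that gives no mass to any hyperplane through zero. Both conditions therefore hold for a constant, and for stationary ergodic regressors with sub-Gaussian tails and no mass on such hyperplanes, with $N=n^{-1/2}I$. This includes stationary Gaussian vector autoregressions. They also hold for polynomial trends and random walks with the usual normalisations, for which $\max_{i\in\cG}|z_i|=\OP(1)$.
\end{example}

The outliers enter the results through two quantities. Given $c,L>0$, call an outlier \emph{near} if $|e_j|^2\le c$ or $|z_j|>L|e_j|$, and \emph{far} otherwise. Define
\begin{equation}\label{DB}
D_L(c)=\sum_{j\text{ near}}r_j,\qquad B(A)=\#\{j\in\cO:|e_j|^2\le A(1+|z_j|^2)\}.
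\end{equation}

\begin{remark}\label{r:B}
The count $B(A)$ is used only for the start. It measures how many outliers could be fitted by a hyperplane at bounded distance from the true one. If $n^{-1}\sum_{j\in\cO}|z_j|^2=\OP(1)$ and $D_L(c)=\oP(n)$ for all $c$, then $B(A)=\oP(n)$ for all $A$, by Markov's inequality. In the location--scatter model $z_j=1$. For $c\ge L^{-2}$, the near outliers are then just those with $|e_j|^2\le c$, and $D_L(c)$ is at most $2+c$ times their number.
\end{remark}

\subsection{The results}

Measure the error by
\[
\Err=n^{1/2}\bigl|N^{-1}\{\hat\beta-\hat\beta(\cG)\}\Omega^{-1/2}\bigr|+n\bigl|\Omega^{-1/2}\{\hat\Omega-\hat\Omega(\cG)\}\Omega^{-1/2}\bigr|+|\hat h-h|.
\]
On this scale a single typical observation has an effect of order one, and the sampling error of the oracle is of order $n^{1/2}$. The first result is the oracle inequality.

\begin{theorem}\label{t:main}
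Suppose Assumption \ref{as} holds and let $\alpha>0$. There are events $\mathcal E_n$, determined by the good observations and of probability at least $1-\alpha$ for large $n$, with the following properties.
\begin{enumerate}
\item[(a)] There are constants $L,c_0,\lambda_0,C,n_0>0$ such that on $\mathcal E_n$, for $n\ge n_0$, $\lambda_0\le\lambda\le\log n$ and all values of the outliers,
\begin{equation}\label{oracle}
\Err\le C\inf_{c\ge c_0}\Delta(c),\qquad \Delta(c)=D_L(c)+\lambda c^3\{np(c)\}^{1/2}+\log^6n.
\end{equation}
\item[(b)] There is a constant $A$ such that \eqref{oracle} holds for any given $L>0$ and all outliers with $B(A)\le\delta n$. Here $\delta>0$ and $c_0,\lambda_0,C,n_0$ depend on $L$.
\end{enumerate}
\end{theorem}

When $\Delta(c)$ is of larger order than $n$, the next result takes over. It says that the asymptotic breakdown point is one half, also for leverage points.

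\begin{theorem}\label{t:bounded}
Suppose Assumption \ref{as} holds. There is a $C$ such that on $\mathcal E_n$, for large $n$, all $1\le\lambda\le\log n$ and all values of the outliers, $\Err\le Cn$ and $C^{-1}\Omega\le\hat\Omega\le C\Omega$.
\end{theorem}

The unknown constant $\lambda_0$ is avoided by letting $\lambda$ increase with $n$.

\begin{theorem}\label{t:oracle}
Suppose Assumption \ref{as} holds and $B(A)=\oP(n)$ for every $A$. Fix $L>0$ and let $\lambda=\lambda_n\to\infty$ with $\lambda_n\le\log n$.
\begin{enumerate}
\item[(a)] If $D_L(c_n)=\oP(n^{1/2})$ for some $c_n\to\infty$ with $\lambda_n^2c_n^6p(c_n)\to0$, then
\[
N^{-1}\{\hat\beta-\hat\beta(\cG)\}=\oP(1),\quad n^{1/2}\{\hat\Omega-\hat\Omega(\cG)\}=\oP(1),\quad \hat h-h=\oP(n^{1/2}).
\]
\item[(b)] If $\Pb\{D_L(\bar t+1)=0\}\to1$, then $\Pb(S_{\hat m}=\cG,\ \hat h=h)\to1$. This includes the case of no outliers.
\end{enumerate}
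\end{theorem}

\begin{remark}
In (a), $c_n=5\log\log n$ satisfies the rate condition for every permitted $\lambda_n$. If we only know that $D_L(c)=\oP(n^{1/2})$ for each fixed $c$, a diagonal argument gives $c_n\to\infty$ with $D_L(c_n)=\oP(n^{1/2})$. Then (a) applies when $\lambda_n$ increases slowly enough. Alternatively, by Theorem \ref{t:main}, a fixed $\lambda\ge\lambda_0$ gives the same conclusion for every such contamination outside an event of limiting probability at most $\alpha$.
\end{remark}

Both leading terms of $\Delta(c)$ are unavoidable, already for a scalar location with known variance.

\begin{theorem}\label{t:lower}
Let $d=k=1$, $x_i=z_i=1$ and $\Omega=1$. Let $c_n\ge1$ and $0\le D_n\le n$ satisfy $\Delta_n=D_n+\{np(c_n)\}^{1/2}\to\infty$. Let $\mathcal P_n$ consist of all choices of $\beta$, $\cG$ and random outliers with $h\ge3n/5$ and $D_1(c_n)\le D_n$ almost surely. There is a universal $\kappa>0$ such that all estimators $\tilde\beta,\tilde h$ satisfy
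\[
\liminf_{n\to\infty}\sup_{\mathcal P_n}\Pb\{n|\tilde\beta-\hat\beta(\cG)|\ge\kappa\Delta_n\}\ge\tfrac13,\qquad
\liminf_{n\to\infty}\sup_{\mathcal P_n}\Pb(|\tilde h-h|\ge\kappa\Delta_n)\ge\tfrac13.
\]
\end{theorem}

Thus \eqref{oracle} is optimal apart from the factor $\lambda c^3$ and the term $\log^6n$, even among estimators that know $c_n$ and $D_n$. Moreover, first order agreement with the oracle over $\mathcal P_n$ is possible if and only if $c_n\to\infty$ and $D_n=\ob(n^{1/2})$. The Forward Search attains it in all these cases.

The last result describes the forward plots, and does not involve stopping. Standardise the fit on a set $S$ by writing
\begin{equation}\label{standard}
b(S)=n^{-1/2}N^{-1}\{\hat\beta(S)-\beta\}\Omega^{-1/2},\qquad \Omega^{-1/2}\hat\Omega(S)\Omega^{-1/2}=s(S)\{I+a(S)\},
\end{equation}
where $s(S)$ is a scalar and $a(S)$ has trace zero. Let $\Sigma_n=\sum_{i\in\cG}z_iz_i'$ and
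\begin{gather*}
\mathbb K(u)=\sum_{i\in\cG}z_ie_i'1_{(|e_i|^2\le u)},\qquad
\mathbb L(u)=\sum_{i\in\cG}(e_ie_i'-|e_i|^2I/d)1_{(|e_i|^2\le u)},\\
\mathbb H(u)=\sum_{i\in\cG}\{\phi_u(|e_i|^2)-1\},\qquad
\phi_u(x)=\frac{1_{(x\le u)}}{\G(u)}\Bigl\{1+\frac{(d-\mu_u)(x-\mu_u)}{\sigma_u^2}\Bigr\}.
\end{gather*}

\begin{theorem}\label{t:plots}
Suppose Assumption \ref{as} holds, $B(A)=\oP(n)$ for every $A$, and $D_L(c)=\oP(n^{1/2})$ for some $L$ and every $c$. Let $\psi_1<1$. Uniformly in $m_0\le m\le\psi_1h$, with $u=\G^{-1}(m/h)$,
\begin{align*}
b(S_m)&=\{\tau(u)\Sigma_n\}^{-1}\mathbb K(u)+\oP(n^{-1/2}),\\
a(S_m)&=\{h\varkappa(u)\}^{-1}\mathbb L(u)+\oP(n^{-1/2}),\\
\hat h_m&=h+\mathbb H(u)+\oP(n^{1/2}).
\end{align*}
On compact subsets of $(0,\infty)$ the process $h^{-1/2}\mathbb H(u)$ converges weakly to $\mathbb W\{V(u)\}$, where $\mathbb W$ is a standard Brownian motion and $V(u)=\{1+(d-\mu_u)^2/\sigma_u^2\}/\G(u)-1$ is non-increasing.
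\end{theorem}

For $d=1$ and $h=n$ the first expansion is the normal case of \cite{JNa}, Theorem 3.5. The Brownian limit gives simultaneous bands for the forward plot in any dimension, whatever the type of regressor.

\subsection{Applications of the oracle inequality}

In the examples $\lambda_n\to\infty$ and $\lambda_n\le\log n$.

\begin{example}
\emph{Some contamination models.}

(a) \emph{Gross errors.} In the location--scatter model let a fraction $\epsilon$ of the sample be arbitrary. Take $c$ constant in \eqref{oracle}. By Remark \ref{r:B}, $\hat\beta$ and $\hat\Omega$ have errors $\OP(\epsilon+\lambda_nn^{-1/2})$. Apart from $\lambda_n$ this is the minimax rate, see Chen, Gao and Ren \cite{CGR}.

(b) \emph{The LTS model.} As in \cite{BJN,BNa}, let $|e_j|\ge\max_{i\in\cG}|e_i|$ for all outliers. Suppose $|z_j|\le L|e_j|$ for some $L$, and $B(A)=\oP(n)$ for all $A$. Choose $c$ so that $np(c)=\log n$. Then $\Pb\{D_L(c)=0\}\to1$, so $\Err=\OP(\log^6n)$. The number of outliers is found to within a power of $\log n$, and oracle inference is valid without knowledge of $h$.

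(c) \emph{A shifted cluster.} In the location--scatter model let $e_j$ be $\mathsf N(\nu_n,I)$ for $j\in\cO$, with $|\nu_n|^2\ge(1+\delta)\log n$ for some $\delta>0$. For $c_n=5\log\log n$,
\[
\E D_1(c_n)\le(2+c_n)n\exp\{-(|\nu_n|-c_n^{1/2})^2/2\}=\ob(n^{1/2}).
\]
Theorem \ref{t:oracle}(a) applies, although for $\delta<1$ the centre of the cluster is inside the range of the good errors.
\end{example}

\begin{example}\label{ex:others}
\emph{Comparison with other procedures.} Let $d=1$, $x_i=1$ and $h=\lceil3n/4\rceil$. Put all outliers at $e_j=c^{1/2}$, where $c=(\log n)/2$. By Theorem \ref{t:oracle}(a) the Forward Search matches the oracle.

(a) \emph{LTS with the true $h$.} Its standardised error $b$ is the mean of the $h$ values $e_i$ closest to $b$, see Lemma \ref{l:cstep}. On the event $|b|\le Cn^{-1/2}$, there are $hp(c)\{1+\oP(1)\}$ good observations farther from $b$ than the outliers, and as many outliers replace them. The retained good errors sum to $\OP(n^{1/2})$. Hence $b=c^{1/2}p(c)\{1+\oP(1)\}+\OP(n^{-1/2})$, where $c^{1/2}p(c)$ is of order $n^{-1/4}$. The event therefore has vanishing probability for every $C$.

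(b) \emph{First exit from the band for sample size $n$.} By Theorem \ref{t:plots}, $t_m$ is close to $R\{\G^{-1}(m/h)\}$ for $m\le\psi_1h$. This exceeds the clean sample value $R\{\G^{-1}(m/n)\}$ by a fixed amount. A band of width $\Ob(n^{-1/2})$ around the latter is thus exceeded at each such step, long before an outlier enters.
\end{example}

\section{Weighted and marked tail processes}\label{s:emp}

By equivariance we work from now on with the data $(e_i,z_i)$, so that $\beta=0$ and $\Omega=I$. Constants $C$, and those implied by $\Ob(\cdot)$, may depend on $\alpha,\eta,K,d,k,L$. They do not depend on $n,\lambda,c$ or the outliers. Statements are for large $n$, uniformly in $\lambda$, $c$ and the outliers.

Let $\theta=(b,a)$, where $b$ is $k\times d$ and $a$ is symmetric with trace zero and $I+a>0$. Put $|\theta|=|b|+|a|$ and $q_i(\theta)=(e_i-b'z_i)'(I+a)^{-1}(e_i-b'z_i)$. For $\theta,\theta'$ in a small neighbourhood of zero,
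\begin{equation}\label{lipschitz}
|q_i(\theta)-q_i(\theta')|\le C|\theta-\theta'|r_i,\qquad q_i(\theta)\le2r_i.
\end{equation}
A set $S$ is \emph{cut by} $(\theta,u)$ if it contains all $i$ with $q_i(\theta)<u$ and no $i$ with $q_i(\theta)>u$. We call $u$ its radius. Let $F_i=(1,z_i',e_i')'(1,z_i',e_i')$, so that $|F_i|=r_i$, and define
\[
T(\theta,u)=\sum_{i\in\cG}F_i1_{\{q_i(\theta)>u\}},\qquad \overline T(\theta,u)=\sum_{i\in\cG}\E_{i-1}F_i1_{\{q_i(\theta)>u\}},\qquad \mathbb T=T-\overline T.
\]
Here $\E_{i-1}$ is expectation given $\mathcal F_{i-1}$. These are multivariate versions of the processes in \cite{JNa}, Section 4. We need bounds for them that shrink in the tail.

\begin{theorem}\label{t:emp}
Suppose Assumption \ref{as} holds and let $\alpha>0$. There are $K,\delta,C>0$ and events of probability at least $1-\alpha$ on which Assumption \ref{as}(i), (ii) hold and, for all $u,u'\ge u_*$ and $\theta$ with $\gamma=|\theta|+|u-u'|\le\delta$:
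\begin{enumerate}
\item[(a)] $\overline T(\theta,u)$ and its first two derivatives in $\theta$ are bounded by $Cne^{-u/3}$;
\item[(b)] $|\mathbb T(\theta,u)-\mathbb T(0,u')|\le C(n\gamma e^{-u/3}/\log n+\log^4n)$;
\item[(c)] $|\mathbb T(0,u)|\le C[u^2\{np(u)\}^{1/2}+\log^4n]$ and $|\sum_{i\in\cG}(F_i-\E_{i-1}F_i)|\le Cn^{1/2}$.
\end{enumerate}
For the top left entry, which is a count, $\log^4n$ can be replaced by $\log^2n$. The bounds remain true if any of the terms with $q_i(\theta)=u$ are added to $T(\theta,u)$.
\end{theorem}

In particular, if $S$ is cut by $(\theta,u)$ with $|\theta|\le\delta$ and $u\ge u_*$, then
\begin{equation}\label{count}
\bigl||S\cap\cG|-h\G(u)\bigr|\le C\{w(u)+n|\theta|e^{-u/3}\}.
\end{equation}
Applying this at $u_*$ shows that, for $|\theta|\le\delta$ with $\delta$ small,
\begin{equation}\label{notsmall}
\text{if $S$ is cut by $(\theta,u)$ and }|S\cap\cG|\ge n/3,\text{ then }u\ge u_*.
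\end{equation}

\section{Inequalities for the outliers in the subset}\label{s:path}

Let $\mathcal E_n$ be the event of Theorem \ref{t:emp} with $\alpha/2$ in place of $\alpha$, intersected with the event of Lemma \ref{l:start}. On $\mathcal E_n$ the analysis is deterministic. Fix $L$ and $c$, and write $D=D_L(c)$ and $\Delta=\Delta(c)$.

Let $\theta_m=\{b(S_m),a(S_m)\}$, $s_m=s(S_m)$ and $u_m=s_mt_m$. Then $S_{m+1}$ is cut by $(\theta_m,u_m)$. The number and the weight of the outliers in the subset are
\[
O_m=|S_m\cap\cO|,\qquad M_m=\sum_{j\in S_m\cap\cO}r_j.
\]
Put also $E_m=D+\max_{m_0\le l\le m}M_l$ and $\epsilon_m=n^{-1/2}+E_m/n$. The first result shows that $\hat h_m$ measures $h$ plus the number of outliers in the next subset.

\begin{theorem}\label{t:identity}
There are $\delta_0,C>0$ such that on $\mathcal E_n$, if $c\ge1$, $m_0\le m<n$, $|\theta_{m_0}|\le\delta_0$ and $\epsilon_m\le\delta_0$, then:
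\begin{enumerate}
\item[(a)] $|\theta_l|\le C\epsilon_m$ for $l\le m$, $s_m\le2$, $u_m\ge u_*$ and $|\G(u_m)-m/h|\le C\epsilon_m$;
\item[(b)] $|\hat u_m-u_m|\le\min(u_m/10,\ Cu_m^2\epsilon_m)$;
\item[(c)] $|\hat h_m-h-O_{m+1}|\le C\{w(u_m)+E_me^{-u_m/3}\}$.
\end{enumerate}
\end{theorem}

The term $E_me^{-u_m/3}$ is the masking caused by earlier outliers. Far outliers can enter only at a large radius, where this term is a small fraction of $E_m$. This turns the feedback into a contraction.

\begin{theorem}\label{t:mass}
There are $c_0,C$ such that, if the conditions of Theorem \ref{t:identity} hold, $c\ge c_0$ and $m<\hat m$, then
\[
M_{m+1}\le C\Delta+E_m/2.
\]
\end{theorem}

\section{Conclusion}

With the stopping rule of Algorithm \ref{a:stop}, the Forward Search has maximal asymptotic breakdown point, estimates the number of outliers, and matches least squares on the good observations under a condition that is necessary in the location model. This shows that the forward residuals carry the information that the method was designed to extract.

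The results have limits. The errors are normal and the dimensions are fixed. The band \eqref{band} was chosen to make the proofs simple. Its logarithmic terms are not optimised, and we have not calibrated it for finite samples. Leverage points at a small angle to the true hyperplane count as near, so for them \eqref{oracle} may say no more than Theorem \ref{t:bounded}. Finally, when a fixed fraction of the sample is near, we bound the error but do not describe the limit of the forward plot.

\appendix

\section{Some elementary inequalities}

\begin{lemma}\label{l:functions}
For $u,u'\ge u_*$:
\begin{enumerate}
\item[(a)] $\g/p$ is bounded and bounded away from zero, $p(u)+1-\tau(u)\le Ce^{-u/3}$, and $C^{-1}n^{1/2}e^{-u/3}\le w(u)\le Cn^{1/2}$. For each $C'$ there is a $C$ such that $w(u')\le Cw(u)$ when $u'\ge u-C'$.
\item[(b)] $|\varsigma(u)-\varsigma(u')|\le C\min(u,u')|\G(u)-\G(u')|$, and $\varsigma\circ\G^{-1}$ is uniformly continuous on $[1/4,1)$.
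\item[(c)] $R$ is strictly increasing, $R(u)-u\to0$ as $u\to\infty$, and $|\log(u'/u)|\le C|\log\{R(u')/R(u)\}|$.
\item[(d)] If $|u'-u|\le\min(u/10,u^2\epsilon)$, then $|\G(u')-\G(u)|+|\varsigma(u')-\varsigma(u)|\le C\epsilon e^{-u/3}$ and $|w(u')-w(u)|\le Cn^{1/2}\epsilon e^{-u/6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The density $\g(u)$ is proportional to $u^{d/2-1}e^{-u/2}$, and $\g/p\to1/2$. Hence the derivative of $\log\{u^2p(u)^{1/2}\}$ is bounded, and negative for large $u$. The claims follow.

(b) For $u<u'$, $d\{\tau(u')-\tau(u)\}\le\E(\chi\mid\chi>u)\{\G(u')-\G(u)\}$, and the conditional mean is at most $Cu$. Also $\G\ge1/4$, and $\varsigma(u)\to1$ as $u\to\infty$.

(c) Integration by parts gives $2u\g=d(\G-\tau)$ and $2u^2\g=d(d+2)(\tau-\varkappa)$. Since $\mu_u=d\varsigma(u)$, it follows that $\sigma_u^2=2\mu_u-(d-\mu_u)(u-\mu_u)$ and
\begin{equation}\label{Rprime}
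2u\g(u)=\G(u)(d-\mu_u),\qquad uR'(u)/R(u)=\sigma_u^2/(2\mu_u).
\end{equation}
The last ratio is positive and continuous, and tends to one. Further, $u\{1-\varsigma(u)\}\to0$ by (a).

(d) Between $u$ and $u'$, both $\g$ and $|\varsigma'|$ are at most $Cu^de^{-0.45u}$, while $|w'|\le Cn^{1/2}u^{2+d}e^{-0.225u}$. Apply the mean value theorem.
\end{proof}

The next inequality underlies the concentration step of \cite{RVD,ACV}.

\begin{lemma}\label{l:cstep}
For any set $S$, any $b$ and any $\Gamma>0$,
\[
d|S|\{\det\hat\Omega(S)/\det\Gamma\}^{1/d}\le\sum_{i\in S}(e_i-b'z_i)'\Gamma^{-1}(e_i-b'z_i).
\]
If $(b,\Gamma)$ is the fit on $S$, both sides equal $d|S|$. A set with non-singular fit that minimises $\det\hat\Omega(S)$ for its size consists of the observations closest to that fit.
\end{lemma}

\begin{proof}
By the least squares property the sum is at least $|S|\operatorname{tr}\{\Gamma^{-1}\hat\Omega(S)\}$. Apply the inequality of arithmetic and geometric means to the eigenvalues. If the last claim failed, an exchange would give a set with sum below $d|S|$, and so with a smaller determinant.
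\end{proof}

\section{Proof of auxiliary Theorem \ref{t:emp}}

We use the following form of Freedman \cite{F}, Theorem 1.6. If $X$ is the final value of a martingale starting at zero, with increments bounded by $2H$ and predictable variation $\langle X\rangle$, then for $v,x>0$
\begin{equation}\label{freedman}
\Pb\{|X|>(2vx)^{1/2}+4Hx,\ \langle X\rangle\le v\}\le2e^{-x}.
\end{equation}
Let $\mathcal A$ be the event in Assumption \ref{as}, with $\alpha/2$ in place of $\alpha$.

1. \emph{Part (a).} Substitute $e=b'z_i+(I+a)^{1/2}v$ in the $i$th term of $\overline T$. This gives an integral over $|v|^2>u$, a region free of $\theta$. The integrand is a polynomial in $(z_i,v)$, with coefficients smooth in $\theta$, times the normal density at $e$. Now $|e|^2\ge|v|^2-C|\theta|(|v|^2+|z_i|^2)$. For small $\delta$, the integrand and its first two derivatives are therefore bounded by $C\exp(-0.4|v|^2+|z_i|^2/K)$. Integrate, and sum on $\mathcal A$.

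2. \emph{Truncation.} Let $\ell=(K+9)\log n$. On $\mathcal A$, $1+|z_i|^2\le(K+1)\log n$, so $r_i>\ell$ requires $|e_i|^2>8\log n$. The probability that this happens for some $i\in\cG$ vanishes, and $\sum_{i\in\cG}\E_{i-1}r_i1_{(r_i>\ell)}\le1$ on $\mathcal A$. In (b) and (c) we may thus replace $F_i$ by $F_i1_{(r_i\le\ell)}$. Consider one entry. It is bounded by $H$, where $H=1$ for the count and $H=\ell$ otherwise. By \eqref{lipschitz} the sums vanish for $u>2\ell$, so let $u,u'\le3\ell$.

3. \emph{Part (b) at a fixed point.} If the indicators of $q_i(\theta)>u$ and $|e_i|^2>u'$ differ, then $\bigl||e_i|^2-u\bigr|\le C\gamma r_i$ by \eqref{lipschitz}. For small $\delta$ this implies
\[
\bigl||e_i|^2-u\bigr|\le C\gamma(1+u+|z_i|^2).
\]
For all $y>0$ we have $\Pb(|\chi-u|\le y)\le Cy\exp\{-0.4(u-y)\}$. This follows by bounding the density when $y\le u/2$ and the tail when $y>u/2$. The conditional probability that the indicators differ is thus at most $C\gamma\exp(-u/3+|z_i|^2/K)$, for small $\delta$. On $\mathcal A$, the predictable variation of $\mathbb T(\theta,u)-\mathbb T(0,u')$ is then at most $CH^2n\gamma e^{-u/3}$. Use \eqref{freedman} with $x$ a multiple of $\log n$. Outside a set whose probability is below any chosen power of $1/n$, the difference is bounded on $\mathcal A$ by
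\[
CH\{(n\gamma e^{-u/3}\log n)^{1/2}+\log n\}\le C(n\gamma e^{-u/3}/\log n+H^2\log^2n).
\]

4. \emph{Uniformity.} Take a grid of mesh $n^{-3}$ for $(\theta,u,u')$. It has polynomial size, so item 3 holds at all grid points with probability tending to one. Let $(\theta^\circ,u^\circ)$ be the grid point next to $(\theta,u)$. By \eqref{lipschitz}, an observation with $r_i\le\ell$ can change its indicator between the two points, or have $q_i(\theta)=u$, only if $|q_i(\theta^\circ)-u^\circ|\le n^{-2}$. This shell has conditional probability at most $1/n$. By \eqref{freedman}, all the shells contain at most $C\log n$ good observations, with probability tending to one. Moving to the grid thus changes $\mathbb T$ by at most $CH\log n$. This proves (b), including the statement on ties.

5. \emph{Part (c).} Let $v_j=u_*+j$ for $j=0,1,\dots$. For $0\le l\le\lceil\log_2n\rceil$ split $[v_j,v_{j+1}]$ into $2^l$ equal intervals. On $\mathcal A$, the increment of $\mathbb T(0,\cdot)$ over one of them has predictable variation at most $Cn(1+j)^22^{-l}p(v_j)$. The bound with $l=0$ also holds for $\mathbb T(0,v_j)$. Apply \eqref{freedman} with $x=C'(1+j+l)$. The failure probabilities sum to less than $\alpha/4$ for large $C'$. Adding one increment from each level gives, at all dyadic points of $[v_j,v_{j+1}]$,
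\[
|\mathbb T(0,u)|\le C(1+j)^{3/2}\{np(v_j)\}^{1/2}+CH\log^2n.
\]
Here $p(v_j)\le Cp(u)$, and (b) covers the remaining gaps, of length at most $1/n$. The last bound in (c) is \eqref{freedman} with $v=Cn$ and $x$ a large constant. \qed

\section{The initial subset and a single step}

\subsection{The initial subset}

Part (c) below adapts the consistency argument for the minimum covariance determinant, see Butler, Davies and Jhun \cite{BDJ}.

\begin{lemma}\label{l:start}
There are $C,A$ such that the following holds for all outliers, on the event of Theorem \ref{t:emp} less an event of vanishing probability determined by the good observations.
\begin{enumerate}
\item[(a)] Every $S$ with $|S|\ge n/2$ has a unique fit, and $I+b(S)'b(S)\le C\hat\Omega(S)$.
\item[(b)] $\det\hat\Omega(S_{m_0})\le C$, and $S_{m_0}$ is cut by $(\theta_{m_0},u)$ for some $u\le C$.
\item[(c)] For each $\delta>0$ there is a $\delta'>0$ such that $B(A)\le\delta'n$ implies $|\theta_{m_0}|\le\delta$ for large $n$.
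\end{enumerate}
\end{lemma}

\begin{proof}
We use throughout that $\sum_{i\in\cG}r_i\le Cn$.

1. \emph{Part (a).} The set $S$ has at least $\eta n$ good members. It suffices to show that $\sum_{i\in S\cap\cG}(v_1'z_i+v_2'e_i)^2\ge n/C$ for all unit vectors $(v_1,v_2)$. For $|v_2|\le\nu$, with $\nu$ a small constant, this follows from Assumption \ref{as}(ii) and the triangle inequality. For $|v_2|\ge\nu$, the conditional probability of $|v_1'z_i+v_2'e_i|\le\eta\nu/4$ is at most $\eta/4$. By the martingale law of large numbers this inequality holds for at most $\eta n/2$ good observations, with probability tending to one. The sum is then at least $(\eta n/2)(\eta\nu/4)^2$ for all $S$. The root of the sum is Lipschitz in $(v_1,v_2)$ with constant $Cn^{1/2}$, so a finite net of vectors suffices.

2. \emph{Part (b).} A set of $m_0$ good observations has bounded determinant, hence so has $S_{m_0}$. By (a), $b(S_{m_0})$, $\hat\Omega(S_{m_0})$ and its inverse are bounded. Thus $q_i(\theta_{m_0})\le Cr_i$, and all but $\eta n/2$ good observations have $q_i(\theta_{m_0})\le C$. These are at least $m_0$ in number. Apply the last claim of Lemma \ref{l:cstep}. It follows also that all members of $S_{m_0}$ satisfy $|e_i|^2\le A(1+|z_i|^2)$ for a constant $A$, so that $O_{m_0}\le B(A)$.

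3. \emph{Comparison with the true parameter.} Let $b=b(S_{m_0})$, let $\Gamma$ be $\hat\Omega(S_{m_0})$ scaled to determinant one, and put $\tilde q_i=(e_i-b'z_i)'\Gamma^{-1}(e_i-b'z_i)$. The pair $(b,\Gamma)$ lies in a fixed compact set, and $u=\G^{-1}(m_0/h)$ lies in a compact subset of $(0,\infty)$. For standard normal $e$ define
\[
Q(\mu,\Gamma)=\E\{u-(e-\mu)'\Gamma^{-1}(e-\mu)\}_+=\int_0^u\Pb\{(e-\mu)'\Gamma^{-1}(e-\mu)\le v\}\,\mathrm dv.
\]
Let $S^\circ$ be the $m_0$ good observations with smallest $|e_i|$. By Lemma \ref{l:cstep}, the minimality of $S_{m_0}$ and the law of large numbers,
\[
\sum_{i\in S_{m_0}}\tilde q_i=dm_0\{\det\hat\Omega(S_{m_0})\}^{1/d}\le\sum_{i\in S^\circ}|e_i|^2=m_0u-hQ(0,I)+\oP(n).
\]
The left side is at least $m_0u-\sum_{i\in\cG}(u-\tilde q_i)_+-uB(A)$. The summands here are bounded, and Lipschitz in $(b,\Gamma)$ with constant $Cr_i$. By the martingale law of large numbers on finite nets, their sum is $\sum_{i\in\cG}Q(b'z_i,\Gamma)+\oP(n)$ uniformly in $(b,\Gamma)$. Hence
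\begin{equation}\label{Qgap}
\sum_{i\in\cG}\{Q(0,I)-Q(b'z_i,\Gamma)\}\le uB(A)+\oP(n).
\end{equation}
The remainder depends only on the good observations. Outside an event of vanishing probability it is below a non-random $\ob(n)$ sequence.

4. \emph{Part (c).} Among sets of given volume, the centred ball uniquely maximises the standard normal probability. Thus $Q(\mu,\Gamma)<Q(0,I)$ unless $(\mu,\Gamma)=(0,I)$. By Assumption \ref{as}(ii), applied to the largest column of $b$, at least $n/2$ good observations have $|b'z_i|\ge|b|/C$. By (i), at least $n/4$ of these have $|z_i|\le C$. If $|\theta_{m_0}|>\delta$, then $|b|+|\Gamma-I|\ge\delta/C$. By compactness the left side of \eqref{Qgap} is then at least a positive multiple of $n$, depending on $\delta$. This is impossible for small $\delta'$.
\end{proof}

\subsection{A one-step result}

Let $\mathbb N(u)$ be the number of good observations with $|e_i|^2\le u$, and let $\mathbb S(u)$ be the average of $|e_i|^2/d$ over them.

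\begin{lemma}\label{l:step}
There are $\delta,C_1>0$ and $\rho<1$ such that the following holds on $\mathcal E_n$. Let $S$ be cut by $(\theta,u)$, with $|\theta|\le\delta$, $|S|\ge n/2$ and $M=\sum_{j\in S\cap\cO}r_j\le\delta n$. Put $\zeta=M/n+|\theta|/\log n+|\theta|^2+n^{-1}\log^4n$. Then $u\ge u_*$ and, with all functions evaluated at $u$,
\begin{equation}\label{expand}
\begin{aligned}
b(S)&=(1-\tau/\G)b+(\G\Sigma_n)^{-1}\mathbb K+\Ob(\zeta),&\qquad s(S)&=\mathbb S+\Ob(\zeta),\\
a(S)&=(1-\varkappa/\tau)a+(h\tau)^{-1}\mathbb L+\Ob(\zeta),&|S|&=\mathbb N+\Ob(n\zeta).
\end{aligned}
\end{equation}
Moreover, $|s(S)-\varsigma(u)|\le C(|\theta|+n^{-1/2}+M/n)$ and
\begin{equation}\label{contract}
|b(S)|+|a(S)|\le\rho|\theta|+C_1(n^{-1/2}+M/n).
\end{equation}
\end{lemma}

\begin{proof}
The bound $u\ge u_*$ is \eqref{notsmall}. Write $e_i=\mu+(I+a)^{1/2}v$ with $\mu=b'z_i$. To first order in $\theta$, $e_i=v+\mu+av/2$, and the density of $v$ is the standard normal density times $1-v'\mu-v'av/2$. For standard normal $v$ and $a$ of trace zero,
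\[
\E vv'1_{(|v|^2\le u)}=\tau I,\qquad \E vv'(v'av)1_{(|v|^2\le u)}=2\varkappa a.
\]
The conditional expectations of $1$, $e_i$ and $e_ie_i'$ on the set $q_i(\theta)\le u$ thus have first order terms $0$, $(\G-\tau)\mu$ and $(\tau-\varkappa)a$. By Theorem \ref{t:emp}(a), (b), up to errors $\Ob(n\zeta)$,
\begin{align*}
|S|&=\mathbb N,&\sum_{i\in S}z_iz_i'&=\sum_{i\in\cG}z_iz_i'1_{(|e_i|^2\le u)},\\
\sum_{i\in S}z_ie_i'&=\mathbb K+(\G-\tau)\Sigma_nb,&\sum_{i\in S}e_ie_i'&=\mathbb N\,\mathbb S\,I+\mathbb L+h(\tau-\varkappa)a.
\end{align*}
By Theorem \ref{t:emp}(c), the terms $\mathbb K$, $\mathbb L$, $\mathbb N-h\G$ and $\mathbb N\,\mathbb S-h\tau$ are $\Ob(n^{1/2})$, and the truncated sum of $z_iz_i'$ is $\G\Sigma_n+\Ob(n^{1/2})$. Also $n/C\le\Sigma_n\le Cn$. This gives the formula for $b(S)$. The fitted sum of squares is $\Ob\{n|b(S)|^2\}=\Ob(n\zeta)$, which gives the formulas for $s(S)$ and $a(S)$. Finally, $1-\tau/\G$ and $1-\varkappa/\tau$ lie in $[0,\rho_0]$ for some $\rho_0<1$ and all $u\ge u_*$. Thus \eqref{contract} holds with $\rho=(1+\rho_0)/2$ when $\delta$ is small.
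\end{proof}

\section{Proofs of auxiliary Theorems \ref{t:identity} and \ref{t:mass}}

Put $\theta_{m_0-1}=\theta_{m_0}$ and let $u_{m_0-1}\le C$ be the radius in Lemma \ref{l:start}(b). Then $S_m$ is cut by $(\theta_{m-1},u_{m-1})$ for all $m\ge m_0$. Write $\epsilon=\epsilon_m$ and $E=E_m$.

\begin{proof}[Proof of Theorem \ref{t:identity}]
1. \emph{The estimators.} With the constants of Lemma \ref{l:step}, let $C_2=C_1/(1-\rho)$ and take $\delta_0\le\delta/(1+C_2)$. For $S_{m_0}$, \eqref{contract} gives $|\theta_{m_0}|\le\rho|\theta_{m_0}|+C_1\epsilon$, so $|\theta_{m_0}|\le C_2\epsilon$. By induction $|\theta_l|\le C_2\epsilon$ for all $l\le m$. Lemma \ref{l:step} and \eqref{count}, with $O_m\le E$, give $u_{m-1}\ge u_*$ and
\begin{equation}\label{previous}
|s_m-\varsigma(u_{m-1})|\le C\epsilon,\qquad|\G(u_{m-1})-m/h|\le C\epsilon.
\end{equation}
In particular $s_m\le2$ for small $\delta_0$. A far outlier has $r_j\le(2+L^2)|e_j|^2$. By \eqref{lipschitz} there is a $\gamma=C\epsilon$, at most $1/30$ for small $\delta_0$, such that
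\begin{equation}\label{far}
(1+\gamma)^{-1}\le q_j(\theta_l)/|e_j|^2\le1+\gamma\qquad\text{for far $j$ and }l\le m.
\end{equation}

2. \emph{The next radius.} Suppose $S_{m+1}$ contains a far outlier that is not in $S_m$. Then $u_{m-1}\le(1+\gamma)^2u_m$ by \eqref{far}. Since $u\g(u)$ is bounded, $\G(u_m)\ge m/h-C\epsilon$. Suppose there is no such outlier. Then $O_{m+1}\le O_m+D\le E$, and the same lower bound follows from \eqref{notsmall} and \eqref{count}. In either case $u_m\ge u_*$. As $|S_{m+1}\cap\cG|\le m+1$, \eqref{count} also gives $\G(u_m)\le m/h+C\epsilon$. This proves (a). A further use of \eqref{count} yields
\begin{equation}\label{crude}
O_{m+1}\le Cn\epsilon.
\end{equation}

3. \emph{The estimated radius.} By (a) and \eqref{previous}, $|\G(u_m)-\G(u_{m-1})|\le C\epsilon$. By Lemma \ref{l:functions}(b), $|\log\{s_m/\varsigma(u_m)\}|$ is therefore at most $Cu_m\epsilon$. It is also arbitrarily small, whatever $u_m$ is, when $\delta_0$ is small. Now $t_m/R(u_m)=\varsigma(u_m)/s_m$, and the truncation in \eqref{hhat} can only move $\hat u_m$ towards $u_m$. Thus (b) follows from Lemma \ref{l:functions}(c).

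4. \emph{The estimated count.} Write $u=u_m$. By (b) and Lemma \ref{l:functions}(d), $\hat h_m=m/\G(u)+\Ob(n\epsilon e^{-u/3})$. Insert $m=|S_{m+1}\cap\cG|+O_{m+1}-1$ and use \eqref{count}. By \eqref{crude}, $O_{m+1}/\G(u)=O_{m+1}+\Ob\{n\epsilon p(u)\}$. Hence
\[
|\hat h_m-h-O_{m+1}|\le C\{w(u)+n\epsilon e^{-u/3}\}.
\]
This is (c), since $n\epsilon=n^{1/2}+E$ and $n^{1/2}e^{-u/3}\le Cw(u)$.
\end{proof}

We record a consequence of Lemma \ref{l:functions}(d), using $\lambda\le\log n$ and $w\ge\log^2n$. If $u,u'\ge u_*$ and $|u'-u|\le\min(u/10,Cu^2\epsilon)$, then
\begin{equation}\label{wchange}
\lambda|w(u')-w(u)|\le C\lambda(1+n^{-1/2}E)e^{-u/6}\le\lambda w(u)/2+Ee^{-u/6}.
\end{equation}
This applies in particular to $u=u_l$ and $u'=\hat u_l$ for $m_0\le l\le m$.

\begin{proof}[Proof of Theorem \ref{t:mass}]
For $v\ge c$ let $\nu(v)$ be the number of far outliers in $S_{m+1}$ with $|e_j|^2>v$. Fix $v$ with $\nu(v)>0$.

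1. \emph{An earlier subset.} By \eqref{far}, $u_m>v/(1+\gamma)$. Since step $m$ is accepted, $u_m\le2\bar t$, and so $v\le3\bar t$. Put $v'=v/(1+\gamma)^3\ge0.9v$, and let $l$ be the first index with $u_l\ge v'$. For large $c_0$ we have $u_{m_0-1}<v'$. Thus $m_0\le l\le m$ and $u_{l-1}<v'\le u_l$.

A far outlier in $S_l$ has $|e_j|^2<v/(1+\gamma)^2$, and hence $q_j(\theta_m)<u_m$. It belongs to $S_{m+1}$ and is not counted in $\nu(v)$. A near outlier outside $S_{m+1}$ has $2r_j\ge q_j(\theta_m)\ge u_m\ge v/2$. Therefore
\begin{equation}\label{nu}
\nu(v)\le O_{m+1}-O_l+\#\{j\text{ near}:r_j\ge v/4\}.
\end{equation}

2. \emph{Outliers added after step $l$.} The intervals $I_l$ and $I_m$ meet, so $|\hat h_m-\hat h_l|\le\lambda w(\hat u_m)+\lambda w(\hat u_l)$. Apply Theorem \ref{t:identity}(c) and \eqref{wchange} at $l$ and at $m$. Since $u_l,u_m\ge v'$, Lemma \ref{l:functions}(a) gives
\[
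O_{m+1}-O_{l+1}\le C\{\lambda w(v')+Ee^{-v'/6}\}.
\]

3. \emph{Outliers added at step $l$.} We have $O_{l+1}-O_l=1+|S_l\cap\cG|-|S_{l+1}\cap\cG|$. The set $S_l$ is contained in $\{i:q_i(\theta_{l-1})<v'\}$, and $S_{l+1}$ contains $\{i:q_i(\theta_l)<v'\}$. Apply \eqref{count} to these two sets. Their leading terms $h\G(v')$ cancel, so $O_{l+1}-O_l$ satisfies the bound in item 2.

4. \emph{Integration.} Insert items 2 and 3 in \eqref{nu}, and use \eqref{wchange} to pass from $v'$ to $v$. This gives
\[
\nu(v)\le C\{\lambda w(v)+Ee^{-v/7}\}1_{(v\le3\bar t)}+\#\{j\text{ near}:r_j\ge v/4\}
\]
for all $v\ge c$. The sum of $|e_j|^2$ over the far outliers in $S_{m+1}$ is thus
\[
c\nu(c)+\int_c^\infty\nu(v)\,\mathrm dv\le C\lambda[c^3\{np(c)\}^{1/2}+\log^3n]+Cce^{-c/7}E+4D.
\]
The weight $M_{m+1}$ is at most $D$ plus $2+L^2$ times this sum. Hence $M_{m+1}\le C\Delta+Cce^{-c/7}E$, with $C$ free of $c$. Choose $c_0$ so that $Cce^{-c/7}\le1/2$ for $c\ge c_0$.
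\end{proof}

\section{Proofs of main Theorems \ref{t:main}--\ref{t:plots}}

\subsection{Boundedness}

\begin{proof}[Proof of Theorem \ref{t:bounded}]
1. \emph{Growth of the determinant.} At step $l$ the distances $\xi_i$ sum to $ld$ over $S_l$, and so to at most $ld+t_l$ over $S_{l+1}$. By Lemma \ref{l:cstep},
\begin{equation}\label{energy}
\det\hat\Omega(S_{l+1})\le\exp(t_l/l)\det\hat\Omega(S_l).
\end{equation}

2. \emph{The accepted residuals are summable.} Let $m_0\le l\le m=\hat m-1$. Since $I_l$ and $I_m$ meet, $\hat h_l\ge\hat h_m-C\lambda n^{1/2}\ge m-C\lambda n^{1/2}$. On the other hand $\hat h_l-l\le4np(\hat u_l)$. If $m-l\ge2C\lambda n^{1/2}$, then $p(\hat u_l)\ge(m-l)/(8n)$, and by Lemma \ref{l:functions}
\[
t_l\le R(\hat u_l)\le C[1+\log\{n/(m-l)\}].
\]
For the remaining $l$ use $t_l\le\bar t$. It follows that $\sum_{l<\hat m}t_l\le Cn$.

3. \emph{Conclusion.} By \eqref{energy} and Lemma \ref{l:start}(b), $\det\hat\Omega(S_{\hat m})\le C$. By Lemma \ref{l:start}(a), $b(S_{\hat m})$, $\hat\Omega(S_{\hat m})$ and its inverse are bounded. The scale correction lies in $[\tau(u_*),1]$, the oracle is bounded, and $|\hat h-h|\le n$.
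\end{proof}

\subsection{The oracle inequality}

\begin{proof}[Proof of Theorem \ref{t:main}]
1. \emph{Reductions.} Fix $c\ge c_0$. By Theorem \ref{t:bounded} we may assume $\Delta\le\delta_1n$, for a constant $\delta_1>0$ as small as we wish. Take $A$ from Lemma \ref{l:start}. For (a), choose $L=(2A)^{-1/2}$ and $c_0\ge2A$. Every outlier counted in $B(A)$ is then near, so $B(A)\le D\le\delta_1n$. It thus suffices to prove (b). By Lemma \ref{l:start}(c), we may assume $|\theta_{m_0}|\le\delta_0$.

2. \emph{The weight of the included outliers.} By \eqref{lipschitz}, a far outlier has $q_j(\theta_{m_0})\ge c_0/2$ if $\delta_0$ is small. This exceeds $u_{m_0-1}$ if $c_0$ is large, so $E_{m_0}\le2D$. As long as $m<\hat m$ and $\epsilon_m\le\delta_0$, Theorem \ref{t:mass} gives $E_{m+1}\le\max(E_m,C\Delta+E_m/2)$. For small $\delta_1$, induction shows
\begin{equation}\label{Ebound}
E_m\le C\Delta\quad\text{and}\quad\epsilon_m\le\delta_0\qquad\text{for all }m\le\hat m.
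\end{equation}
Theorem \ref{t:identity} therefore applies up to and including the rejected step. Since $m_0/h$ is bounded away from one, parts (a) and (b) of that theorem give $t_{m_0}\le C$ for small $\delta_0$. Thus $\hat m>m_0$. From now on let $m=\hat m-1$.

3. \emph{The reason for stopping.} Suppose $\hat m<n$. We claim that
\begin{equation}\label{late}
\lambda w(u_l)\le C\Delta\qquad\text{for some }m_0\le l\le\hat m.
\end{equation}
If $t_{\hat m}>\bar t$, then $\hat u_{\hat m}\ge\bar t-1$ and $w(\hat u_{\hat m})\le C\log^2n$. Then \eqref{wchange} gives \eqref{late} with $l=\hat m$. Otherwise $J_{\hat m}$ is empty, so $h\notin I_l$ for some $l\le\hat m$. If $S_{l+1}$ contains a far outlier, then $u_l\ge c/(1+\gamma)$ by \eqref{far}. Lemma \ref{l:functions}(a) and \eqref{wchange} give $\lambda w(u_l)\le C\{\lambda w(c)+E_l\}\le C\Delta$. If it contains none, then $O_{l+1}\le D$. By \eqref{wchange} and Theorem \ref{t:identity}(c),
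\[
\lambda w(u_l)/2-E_l\le\lambda w(\hat u_l)<|\hat h_l-h|\le Cw(u_l)+C\Delta.
\]
This gives \eqref{late} when $\lambda\ge\lambda_0=4C$.

4. \emph{The final radius.} We show that
\begin{equation}\label{final}
\lambda w(u_m)\le C\Delta.
\end{equation}
For any $C$ there is a $C'$ with $Cw(u)\le hp(u)/2+C'\log^4n$ for all $u\ge u_*$. By \eqref{count} and \eqref{Ebound}, for every step $l\le\hat m$,
\[
hp(u_l)/2-C\Delta\le|\cG\setminus S_{l+1}|\le2hp(u_l)+C\Delta.
\]
If $\hat m=n$, then $\cG\setminus S_{m+1}$ is empty and $np(u_m)\le C\Delta$. If $\hat m<n$, take $l$ from \eqref{late}. Then
\[
|\cG\setminus S_{\hat m}|=h-\hat m+O_{\hat m}\le h-l+C\Delta\le|\cG\setminus S_{l+1}|+1+C\Delta,
\]
so $np(u_m)\le Cnp(u_l)+C\Delta$. There are thus two cases. If $p(u_m)\le Cp(u_l)$, then $u_m\ge u_l-C'$ and $w(u_m)\le Cw(u_l)$ by Lemma \ref{l:functions}(a). If $np(u_m)\le C\Delta$, then $u_m\le2\bar t$ gives $\lambda w(u_m)\le C\Delta^{1/2}\log^3n\le C\Delta$. Both cases yield \eqref{final}.

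5. \emph{The number of good observations.} Before truncation at $n$, which can only reduce the error, $\hat h$ lies in $I_m$. By Theorem \ref{t:identity}(c), \eqref{wchange}, \eqref{Ebound} and \eqref{final},
\[
|\hat h-h|\le\lambda w(\hat u_m)+O_{\hat m}+C\{w(u_m)+E_m\}\le C\Delta.
\]

6. \emph{The parameters.} Write $S=S_{\hat m}$ and evaluate all functions at $u=u_m$. By Theorem \ref{t:emp}, \eqref{Ebound} and \eqref{final},
\[
\sum_{i\in S}F_i=\sum_{i\in\cG}F_i-\overline T(0,u)+\Ob(\Delta).
\]
The blocks of $\overline T(0,u)$ for $1$, $z_iz_i'$, $z_ie_i'$ and $e_ie_i'$ are $hp$, $p\Sigma_n$, $0$ and $h(1-\tau)I$. Both $\sum_{\cG}z_ie_i'$ and $\sum_{\cG}e_ie_i'-hI$ are $\Ob(n^{1/2})$, while $n^{1/2}(p+1-\tau)\le Cw\le C\Delta$. Hence, up to errors $\Ob(\Delta)$,
\[
|S|=\G h,\quad\sum_Sz_iz_i'=\G\sum_{\cG}z_iz_i',\quad\sum_Sz_ie_i'=\G\sum_{\cG}z_ie_i',\quad\sum_Se_ie_i'=\tau\sum_{\cG}e_ie_i'.
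\]
It follows that $b(S)=b(\cG)+\Ob(\Delta/n)$. The fitted sums of squares on $S$ and $\cG$ are $\Ob(1+\Delta^2/n)=\Ob(\Delta)$, so $\hat\Omega(S)=\varsigma(u)\hat\Omega(\cG)+\Ob(\Delta/n)$. Finally, $|\varsigma(\hat u_m)-\varsigma(u)|\le C\epsilon_me^{-u/3}\le C\Delta/n$ by Lemma \ref{l:functions}(d). Thus $\Err\le C\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:oracle}]
Part (a) is Theorem \ref{t:main}(b) with $c=c_n$, since $\alpha$ is arbitrary.

For (b) take $c=\bar t+1$ and note that $np(\bar t-1)\to0$. On $\mathcal E_n$, apart from an event of vanishing probability, $D=0$, $|\theta_{m_0}|\le\delta_0$, and all good observations have $|e_i|^2\le\bar t-1$ and $r_i\le C\log n$. Suppose $S_l\subset\cG$ for all $l\le m$, which holds for $m=m_0$ by item 2 above. Then $E_m=0$ and $|\theta_m|\le Cn^{-1/2}$. By \eqref{lipschitz} and \eqref{far}, $q_i(\theta_m)\le\bar t-1/2$ for good observations and $q_j(\theta_m)\ge\bar t+1/2$ for outliers.

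If $m<h$, it follows that $S_{m+1}\subset\cG$ and $u_m\le\bar t-1/2$. Theorem \ref{t:identity}(b) and Lemma \ref{l:functions}(c) give $t_m<\bar t$. Theorem \ref{t:identity}(c) and \eqref{wchange} give $h\in I_m$ once $\lambda_n$ is large. Thus all steps $m<h$ are accepted, $S_h=\cG$ and $h\in J_{h-1}$. If $h<n$, then $u_h\ge\bar t+1/2$ and $s_h=1+\Ob(n^{-1/2})$, so $t_h>\bar t$. In all cases $\hat m=\hat h=h$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{t:lower}]
1. \emph{One data set with two explanations.} We couple two normal samples $Y,Y'$ with unit variance, where $Y$ has size $h=\lfloor2n/3\rfloor$ and mean zero. On an event of probability at least $3/4$ they will have three properties. Their union, with shared points counted once, has at most $n$ points. With either sample taken as good, the other points of the union have $D_1(c_n)\le D_n$. The targets, $n$ times the sample mean or the sample size, differ by at least $2\kappa\Delta_n$.

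On this event let the data be the union, filled up to size $n$ with points remote from both means. Off the event, fill up the good sample with remote points only. Present the data in random order. This defines two mixtures of members of $\mathcal P_n$, which can be coupled to give the same data on the event. Under one of them the error is at least $\kappa\Delta_n$ with probability at least $3/8$. By passing to subsequences, it suffices to give couplings for the next two cases. Let $\kappa_1$ be a small universal constant.

2. \emph{The case $\{np(c_n)\}^{1/2}\ge\Delta_n/2$.} For the mean, obtain $Y'$ by changing the sign of each $Y_i$ with $Y_i^2>c_n$. No outlier is near. The union has at most $n$ points with probability tending to one, since $p(1)<1/3$. The sums differ by $2\sum_iY_i1_{(Y_i^2>c_n)}$. This has variance at least $4hp(c_n)$. It is asymptotically normal, because its Lyapunov ratio is $\Ob[\{hp(c_n)\}^{-1/2}]$. The targets thus differ as required.

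For the size, let $Y'$ be standard normal of size $h+j$, with $j=\lfloor\kappa_1\{np(c_n)\}^{1/2}\rfloor$. The numbers of points in $[-c_n^{1/2},c_n^{1/2}]$ are binomial with $h$ and $h+j$ trials. A unit shift changes a unimodal lattice distribution, in total variation, by its largest probability. The two binomial laws are thus within $Cj\{hp(c_n)\}^{-1/2}\le C\kappa_1$. Couple the counts maximally. When they agree, arrange that $Y'$ consists of $Y$ and $j$ further points outside the interval. Again no outlier is near.

3. \emph{The case $D_n\ge\Delta_n/2$.} For the size, form $Y'$ by adding $\lfloor\kappa_1D_n\rfloor$ standard normal points to $Y$. Their expected weight is at most $3\kappa_1D_n$, and Markov's inequality applies.

For the mean, let $Y_i'$ be $\mathsf N(\mu,1)$ with $\mu=\kappa_1D_n/n$, and couple the pairs $(Y_i,Y_i')$ maximally and independently. Then $\E(1+Y_i^2+Y_i'^2)1_{(Y_i\ne Y_i')}\le C\mu$. The unshared points have expected number and weight at most $C\kappa_1D_n$, so Markov's inequality gives the first two properties. The sum of $Y_i'-Y_i$ has mean $h\mu\to\infty$ and variance at most $Ch\mu$. It exceeds $h\mu/2$ with probability tending to one.
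\end{proof}

\subsection{The forward plots}

\begin{proof}[Proof of Theorem \ref{t:plots}]
1. \emph{No far outlier enters.} Fix $c\ge\max\{c_0,4\G^{-1}(\psi_1)\}$. On $\mathcal E_n$, apart from an event of vanishing probability, $|\theta_{m_0}|\le\delta_0$ and $D$ is below a non-random $\ob(n^{1/2})$ sequence. If $E_m\le2D$ and $m\le\psi_1h$, Theorem \ref{t:identity}(a) gives $u_m\le c/2$. Then $S_{m+1}$ has no far outlier and $E_{m+1}\le2D$. By induction $\epsilon_m=\Ob(n^{-1/2})$ throughout the range. Hence $u_{m-1}$ and $u_m$ are within $\Ob(n^{-1/2})$ of $\G^{-1}(m/h)$, and $\zeta=\ob(n^{-1/2})$ in \eqref{expand}. By Theorem \ref{t:emp}(b), each of $\mathbb K$, $\mathbb L$, $\mathbb N-h\G$ and $\mathbb N\,\mathbb S-h\tau$ changes by $\ob(n^{1/2})$ when $u$ moves by $\Ob(n^{-1/2})$. So does $\mathbb H$, which is a linear combination of the last two with smooth coefficients.

2. \emph{Regression and shape.} Let $\delta_m$ be the difference between $b(S_m)$ and its claimed leading term. By \eqref{expand} and item 1,
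\[
|\delta_{m+1}|\le\rho|\delta_m|+\ob(n^{-1/2}),\qquad|\delta_{m_0}|\le\rho|\delta_{m_0}|+\ob(n^{-1/2}),
\]
uniformly in $m$. Thus $\max_m|\delta_m|=\ob(n^{-1/2})$. The argument for $a(S_m)$ is the same.

3. \emph{The count.} By \eqref{expand}, $\mathbb N(u_{m-1})$ and $\mathbb N(u_m)$ are both $m+\ob(n^{1/2})$. Item 1 then gives $u_m-u_{m-1}=\ob(n^{-1/2})$. With $u=u_{m-1}$ it follows that $t_m=u/\mathbb S(u)+\ob(n^{-1/2})$. A Taylor expansion using \eqref{Rprime} gives
\[
\hat u_m-u=-2du(\mathbb S-\varsigma)/\sigma_u^2+\ob(n^{-1/2}),
\]
and hence
\[
\hat h_m=\frac{\mathbb N}{\G}\Bigl\{1+\frac{(d-\mu_u)(d\,\mathbb S-\mu_u)}{\sigma_u^2}\Bigr\}+\ob(n^{1/2})=h+\mathbb H(u)+\ob(n^{1/2}).
\]
By item 1, $u$ can be replaced by $\G^{-1}(m/h)$. Since $\alpha$ is arbitrary, the three expansions follow.

4. \emph{The limit.} The good $|e_i|^2$ are independent copies of $\chi$. For $u$ in a compact set, $\phi_u(x)$ is a combination of $1_{(x\le u)}$ and $x1_{(x\le u)}$ with continuous coefficients. By Donsker's theorem $h^{-1/2}\mathbb H$ has a centred Gaussian limit. Direct calculation gives $\E\phi_u(\chi)=1$ and $\E\chi\phi_u(\chi)=d$ for every $u$. For $u\le u'$ the function $\phi_{u'}$ is affine on $[0,u']$, which contains the supports of $\phi_u$ and $\phi_{u'}$. Therefore
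\[
\E\phi_u(\chi)\phi_{u'}(\chi)=\E\phi_{u'}(\chi)^2=1+V(u').
\]
The covariance is thus $V(u')$, and $V(u)-V(u')=\E\{\phi_u(\chi)-\phi_{u'}(\chi)\}^2\ge0$. This is the covariance of $\mathbb W\{V(u)\}$.
\end{proof}

\end{document}
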